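\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\Lb}{{\underline L}}
\newcommand{\ab}{{\underline\alpha}}
\newcommand{\sD}{{\slashed D}}
\newcommand{\sA}{{\slashed A}}
\newcommand{\sE}{{\slashed E}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\fe}{\mathfrak e}
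\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[MKG equation with finite energy scattering data]{Finite energy scattering data for the Maxwell-Klein-Gordon equation: existence and the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Mei, Wei and Yang solved the Maxwell-Klein-Gordon system in $\R^{1+3}$ backwards from large data on future null infinity, lying in high order weighted Sobolev spaces. Dai and Yang then lowered the weight to $\langle u\rangle^{1+2\delta}$, $\delta>0$. We prove that every radiation field of finite energy is attained by a global solution with exactly that energy. No weight, additional derivative or compatibility condition is needed. We also prove that the solution is not always unique: a continuum of smooth solutions share one smooth, purely electromagnetic radiation field which decays like $u^{-1}$. This rate is borderline. A solution whose fields decay at an integrable rate in $u$ is unique among all solutions in the energy class that radiate all their energy.
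\end{abstract}

\keywords{Maxwell-Klein-Gordon system; Radiation field; Finite energy; Non-uniqueness}
\subjclass[2020]{35Q61, 35L05, 35P25, 35A02}
\maketitle

\section{Introduction}

Let $A$ be a real $1$-form and $\phi$ a complex function on the Minkowski space $\R^{1+3}$, with signature $(-,+,+,+)$. Put $F=dA$ and $D=\partial+iA$. The massless Maxwell-Klein-Gordon (MKG) system is
\begin{equation}\label{MKG}
\partial^\mu F_{\mu\nu}=-\Im(\phi\overline{D_\nu\phi}),\qquad D^\mu D_\mu\phi=0 .
\end{equation}
It is invariant under the gauge transformations $(A,\phi)\mapsto(A-d\chi,e^{i\chi}\phi)$. The Cauchy problem is globally well posed for smooth data \cite{EM} and for data of finite energy \cite{KM}. When the data have finite weighted energy, the solution decays like a free wave \cite{LS,YY,WYY} and leaves a radiation field on future null infinity.

For the free wave equation, Friedlander \cite{Fr} showed that the radiation field gives an isometry from the energy space onto $L^2(\R\times\Sp)$. One would like to know how much of this survives for \eqref{MKG}. He \cite{He} constructed solutions with prescribed small radiation fields. Dai, Mei, Wei and Yang \cite{DMWY} removed the smallness. They assume up to six angular derivatives, and their energy norm has the weight $\langle u\rangle^6$ as the retarded time $u$ tends to $+\infty$. Dai and Yang \cite{DY} replaced this weight by $\langle u\rangle^{1+2\delta}$ with $\delta>0$, again with up to six angular derivatives. The weight $\langle u\rangle$ is critical for the scaling of \eqref{MKG}. In the unweighted space the problem is therefore supercritical at timelike infinity.

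In this paper we decide both existence and uniqueness in the unweighted space. Existence always holds. Uniqueness fails, and it does so already at the scale invariant rate of decay.

\subsection{Statement of the main results}
Write $x=r\omega$, $u=t-r$ and $v=t+r$ (these are twice the variables $u,v$ of \cite{DMWY}). Let $L=\partial_t+\partial_r$ and $\Lb=\partial_t-\partial_r$, and let $e_1,e_2$ be an orthonormal frame tangent to the spheres. A slash denotes the part tangent to the spheres. With
\[
\alpha_i=F_{Le_i},\qquad\ab_i=F_{\Lb e_i},\qquad\rho=\tfrac12F_{\Lb L},\qquad\sigma=F_{e_1e_2},
\]
we split the field into outgoing, incoming and tangential parts,
\[
p=\tfrac12\big(r\ab,D_\Lb(r\phi)\big),\qquad q=\tfrac12\big(r\alpha,D_L(r\phi)\big),\qquad \tau=r(\rho,\sigma,\sD\phi).
\]
The energy at time $t$ inside the light cone $\cH_u=\{t-r=u\}$ is
\[
\cE(u,t)=\int_0^{(t-u)_+}\!\!\int_{\Sp}\Big(|p|^2+|q|^2+\tfrac12|\tau|^2\Big)\,d\omega\,dr .
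\]
This is the usual energy of the ball plus the boundary term $\frac12\int_{\Sp}r|\phi|^2d\omega$. It is nondecreasing in $t$, and we denote its limit as $t\to\infty$ by $\cE(u)$.

By a \emph{smooth solution} we mean a $C^\infty$ solution on $\R^{1+3}$ in the temporal gauge $A_0=0$. We call $(A,\phi)$ an \emph{energy solution} if $\cE(u)<\infty$ for every $u$ and there are smooth solutions such that
\begin{equation}\label{approx}
(A_n,\phi_n/r,F_n,D\phi_n)\to(A,\phi/r,F,D\phi)\quad\text{in }L^2_\loc(\R^3),\text{ locally uniformly in }t.
\end{equation}
Its total energy is $\cE(-\infty)\le\infty$. The solutions of \cite{KM}, put in the temporal gauge, are energy solutions.

The scalar radiation field depends on the gauge, and we fix the gauge on a light cone. For $U\in\R$ set
\begin{equation}\label{gauge}
\chi_U(r\omega)=\int_0^rA_r(U+s,s\omega)\,ds+\text{const},\qquad (A^U,\phi^U)=(A-d\chi_U,e^{i\chi_U}\phi).
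\end{equation}
Thus $A^U_0=0$ everywhere and $A^U_L=0$ on $\cH_U$. Section \ref{S:gauge} shows that this makes sense for every energy solution. Let $p^U$ be $p$ in this gauge, and put
\[
Z^U_t(u,\omega)=p^U\big(t,(t-u)\omega\big)\mathbf 1_{u<t}.
\]
Let $L^2_+$ be the space of pairs $Z=(\cA,\Psi)$ on $\R\times\Sp$, with $\cA$ tangent to $\Sp$ and $\Psi$ complex, which are square integrable on $\{u>u_0\}$ for every $u_0$. Convergence in $L^2_+$ means convergence in $L^2$ on each of these sets. Because of the constant in \eqref{gauge}, scalar radiation fields are understood up to a constant phase.

\begin{theorem}\label{T1}
\begin{enumerate}
\item For every energy solution and every $U\in\R$, $Z^U_t$ has a weak limit $Z^U$ in $L^2_+$ as $t\to\infty$, and
\begin{equation}\label{Eineq}
\int_u^\infty\!\!\int_{\Sp}|Z^U|^2\le\cE(u)\qquad\text{for all }u.
\end{equation}
Call the solution \emph{radiating} if equality holds for all $u$. In that case the convergence is strong.
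\item For every $Z\in L^2_+$ and every $U\in\R$ there is a radiating solution with $Z^U=Z$. In particular its total energy is $\|Z\|^2_{L^2(\R\times\Sp)}$.
\item Consider the condition
\begin{equation}\label{AH}
\sum_{k\ge0}2^{k/2}\|Z\|_{L^2(\{u>2^k\})}<\infty .
\end{equation}
If $Z^0$ satisfies \eqref{AH} for a radiating solution, then $Z^\infty=\lim_{U\to\infty}Z^U$ exists in $L^2_+$. Every $Z=(\cA,\Psi)\in L^2_+$ satisfying \eqref{AH} equals $Z^\infty$ for some radiating solution. For this solution there is a real function $\xi(\omega)$ such that, as $t\to\infty$,
\[
e^{i\xi(\omega)}(r\phi^0)\big(t,(t-u)\omega\big)\to\Phi(u,\omega):=-\int_u^\infty\Psi\,du'\quad\text{in }L^2(\Sp),\text{ for every }u .
\]
\end{enumerate}
\end{theorem}

By (1), the hypothesis in (2) is necessary. Our second result shows that the solution in (2) need not be unique.

\begin{theorem}\label{T2}
There are $\kappa>0$, smooth vector fields $Y,Y'$ on $\Sp$, and a smooth $\cA\in L^2(\R\times\Sp)$ with
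\[
\cA=0\quad(u\le0),\qquad \cA=\frac{Y(\omega)+\cos(2\kappa\log u)\,Y'(\omega)}{u}\quad(u\ge1),
\]
for which the following holds. There are smooth radiating solutions $(A_c,\phi_c)$, $0\le c\le1$, no two of which are gauge equivalent, such that $Z^U=(\cA,0)$ for all $c$ and all $U\in\R$. Moreover $\frac12r\ab_c\to\cA$ and $r\phi_c\to0$ as $v\to\infty$, locally uniformly in $(u,\omega)$. The solution with $c=0$ is a free Maxwell field.
\end{theorem}

Uniqueness returns when $u^{-1}$ is replaced by an integrable function.

\begin{theorem}\label{T3}
Let $(A,\phi)$ be a radiating solution. Suppose that for every $u_0$ there is a nonincreasing $m\in L^1(u_0,\infty)$ such that
\begin{equation}\label{decay}
|F|+|D\phi|\le\frac{m(u)}{\langle t\rangle},\qquad|\rho|+|D_L\phi|+|\sD\phi|\le\frac{\langle u\rangle m(u)}{\langle t\rangle^2}\qquad\text{in }\{u>u_0\}.
\end{equation}
Then its radiation field satisfies \eqref{AH}, and every radiating solution with the same $Z^\infty$ is gauge equivalent to $(A,\phi)$.
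\end{theorem}

\begin{remark}
The scattering data of \cite{DMWY,DY} are $(2\cA,\Phi)$, and the choice $U=\infty$ corresponds to the connection $B_u=0$, $B_\omega=-\int_u^\infty\cA$ on null infinity. Their assumptions imply \eqref{AH}, which involves no derivative of $Z$. Without some decay, $\Phi$ and $B$ are not defined. This is why part (2) uses a finite $U$.
\end{remark}

\begin{remark}
The data in Theorem \ref{T2} have finite norm in the sense of \cite{DY} for every $\delta<0$. Their energy can be made arbitrarily small by scaling. If $\cA$ is multiplied by $\log^{-2}(2+u)$, the corresponding free Maxwell field satisfies \eqref{decay}, by \eqref{freebd} below. It is then the only radiating solution with these data.
\end{remark}

\begin{remark}
Theorem \ref{T3} assumes pointwise bounds for one of the two solutions, while the other is only in the energy class. The uniqueness statements of \cite{DMWY,DY} require the convergence of high order weighted norms for both. We do not know whether \eqref{AH} alone implies uniqueness, or whether every solution of finite energy is radiating. We do not revisit the higher order weighted bound of \cite[Theorem 1.2]{DMWY}.
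\end{remark}

\subsection{Related results}
Lindblad and Schlue \cite{LSch} solved semilinear equations with the null or weak null condition from null infinity. For large data, Baez, Segal and Zhou \cite{BSZ} treated the cubic wave equation by conformal compactification. Nicolas and Taujanskas \cite{NT} solved \eqref{MKG} with finite energy on the Einstein cylinder, which corresponds to a weighted energy on $\R^{1+3}$. Results in Friedlander's unweighted space are known for energy critical wave equations, where this space is scale invariant. See Baskin and S\'a Barreto \cite{BS} and C\^ote and Laurent \cite{CL}.

Several of our ideas come from other problems. Nakanishi \cite{Na} used compactness and a conservation law to solve a supercritical final state problem for the nonlinear Schr\"odinger equation. The splitting of the energy into incoming and outgoing parts is used systematically by Shen \cite{Sh}. Deriving non-uniqueness from an unstable self-similar solution is the scheme of Jia and \v Sver\'ak \cite{JS}, see also \cite{ABC}. Colombini, Petkov and Rauch \cite{CPR} obtained growing waves for a positive time periodic potential by surrounding a parametric resonance with a high barrier. We use their mechanism, under the constraint that the potential be the square of a free Maxwell potential. Theorem \ref{T3} is a weak-strong uniqueness statement based on a relative energy, in the spirit of \cite{St}.

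\subsection{Strategy for the proof}
The energy flux through light cones controls the interaction near null infinity, but with no room to spare. Hardy's inequality on $\cH_U$ gives the convergence of $Z^U_t$ without a rate. The only term without a rate is bounded by the flux through $\cH_U$, and for our approximate solutions this flux is uniformly small when $U$ is large. This allows us to pass to the limit in the radiation field. The gauge \eqref{gauge} creates a phase which depends on the unknown solution and has no uniform bound. We cancel it in advance by Brouwer's fixed point theorem.

For Theorem \ref{T2} we use an axisymmetric class in which \eqref{MKG} is a cubic system without derivatives. The interior of a light cone is conformal to $\R\times\Hy$, and the decay $u^{-1}$ corresponds to fields which are periodic in time there. A static magnetic multipole of high order acts on the scalar field as a mirror around a ball. An oscillating dipole pumps the ground state of this ball at twice its frequency. This produces a scalar mode which decays exponentially on $\R\times\Hy$ and is invisible at null infinity.

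For Theorem \ref{T3} we use the gauge $x^\mu A_\mu=0$, integrated from timelike infinity. In this gauge the null structure lets us bound the error in the relative energy identity by relative fluxes.

\subsection{Organization of the paper}
Section \ref{S2} contains the energy identities and the properties of the gauge. Theorem \ref{T1} is proved in Section \ref{S3}, Theorem \ref{T2} in Section \ref{S4} and Theorem \ref{T3} in Section \ref{S5}. The proof of a compactness lemma is postponed to Section \ref{S6}.

\section{Preparation}\label{S2}

\subsection{Notation and the Cauchy problem}
We write $E_j=F_{0j}$ and $\psi=r\phi$. Vectors tangent to the spheres are identified with vectors tangent to $\Sp$, and $D_\omega=\nabla_\omega+ir\sA$. Norms of $p,q,\tau$ are taken in $L^2(dr\,d\omega)$, while $L^2(\cH_u)$ refers to the measure $dx=r^2dr\,d\omega$. The norm of $L^2(\Sp)$ modulo constants is $\|\cdot\|_*$. The projection onto spherical harmonics of degrees $1,\dots,N$ is $\Pi_N$. We use two classical results.

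\smallskip
\noindent\textbf{(EM)} \cite{EM} Data $(A,E,\phi,\partial_t\phi)\in H^\infty(\R^3)$ with $\dv E=\Im(\phi\overline{\partial_t\phi})$ have a unique global $H^\infty$ solution in the temporal gauge. It depends continuously on the data and has finite speed of propagation.

\smallskip
\noindent\textbf{(KM)} \cite{KM} In the Coulomb gauge, data for $(A_j,\phi)$ in $H^1\times L^2$ have a unique global solution with $(A_j,\phi)\in C_tH^1\cap C^1_tL^2$ and $\Box(A_j,\phi)\in L^1_{t,\loc}L^2_x$. On $[-T,T]$ these norms are bounded in terms of $T$ and the norm of the data. The solution is a limit of $C^\infty$ solutions in the energy norm, locally uniformly in time.

\subsection{The energy equality}
For a smooth solution, conservation of energy reads
\[
\partial_t\int_{\Sp}\Big(|p|^2+|q|^2+\tfrac12|\tau|^2\Big)d\omega+\partial_r\int_{\Sp}\big(|p|^2-|q|^2\big)d\omega=0 .
\]
Integrating inside outgoing and incoming cones, we get for $T_1\le T_2$ and $c\ge0$
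\begin{gather}
\cE(u,T_2)-\cE(u,T_1)=\int_{\cH_u\cap\{T_1\le t\le T_2\}}\Big(2|q|^2+\tfrac12|\tau|^2\Big)d\omega\,dr,\label{flux}\\
\cE(u,t+c)\le\cE(u-2c,t).\label{forward}
\end{gather}
For energy solutions \eqref{flux} holds for almost every $u$. By Hardy's inequality, $\cE(u,t)^{1/2}$ controls the $L^2(dx)$ norms of $F$, $D\phi$ and $\phi/r$ in the ball $\{r<t-u\}$. Hence it also controls the $L^6$ norm of $\phi$ there.

The following lemma is proved in Section \ref{S6}.

\begin{lemma}\label{Lcomp}
Let $(A_n,\phi_n)$ be smooth solutions with $\sup_n\cE_n(u,t)<\infty$ for all $u,t$. After smooth time independent gauge transformations, a subsequence converges in $L^2_\loc(\R^3)$, locally uniformly in $t$, to a pair $(A,\phi)$. Whenever $t_n\to t$,
\[
(\phi_n/r,F_n,D\phi_n)(t_n)\rightharpoonup(\phi/r,F,D\phi)(t)\quad\text{weakly in }L^2_\loc(\R^3).
\]
For all $T_1\le T_2$ the limit satisfies \eqref{flux} for almost every $u$.
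\end{lemma}

\subsection{The gauges attached to light cones}\label{S:gauge}
For a smooth solution in the gauge \eqref{gauge}, put $z=(r\sA^U,r\phi^U)$. Then
\begin{equation}\label{transport}
\partial_tz=p+q,\qquad\partial_tA^U_r=\rho,\qquad\text{and}\qquad Lz=2q,\quad A^U_r=0\quad\text{on }\cH_U .
\end{equation}
Since $z$ vanishes at the vertex, Hardy's inequality and \eqref{flux} give
\begin{equation}\label{hardy}
\big\|(A^U,\phi)/r\big\|^2_{L^2(\cH_U\cap\{t\le T\})}\lesssim\cE(U,T).
\end{equation}

Now let $(A,\phi)$ be a limit as in \eqref{approx} or Lemma \ref{Lcomp}. The trace $A|_{\cH_U}=A(0,x)+\int_0^{U+|x|}E\,dt$ is the weak limit of $A_n|_{\cH_U}$ in $L^2_\loc(\R^3)$. Normalize $\chi_{U,n}$ to have mean zero on the unit ball. By \eqref{hardy} these functions are bounded in $H^1_\loc(\R^3)$. For any weak limit $\chi_U$, the form $A-d\chi_U$ has no radial part on $\cH_U$ and belongs to $rL^2_\loc$ there. These two properties determine $\chi_U$ up to a constant, because a nonconstant function $\chi(\omega)$ has $\nabla\chi/r\notin L^2_\loc$. This defines $\chi_U$, and shows that $\chi_{U,n}\to\chi_U$ in $L^2_\loc$. For fixed $t$ we conclude that $Z^U_{n,t}\to Z^U_t$ in $L^2_+$, strongly under \eqref{approx} and weakly in Lemma \ref{Lcomp}.

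We next compare two of these gauges.

\begin{lemma}\label{Lphase}
Consider an energy solution. Let $0<h=U'-U\le R$ and $T\ge U'+2R$. Put $\xi=\chi_{U'}-\chi_U$ and $\xi^R(\omega)=R^{-1}\int_R^{2R}\xi(r\omega)\,dr$. Then
\[
\|\nabla_\omega\xi^R\|^2_{L^2(\Sp)}\lesssim R\,\cE(U,T),\qquad\|\xi(r\,\cdot)-\xi^R\|_{L^2(\Sp)}^2\lesssim\frac{h^2}R\,\cE(U,T)\quad(R\le r\le T-U').
\]
\end{lemma}

\begin{proof}
We may assume that the solution is smooth. By \eqref{transport},
\[
\partial_r\xi=\int_U^{U'}\rho(u+r,r\omega)\,du,\qquad
\nabla_\omega\xi=r\sA^U|_{\cH_U}-r\sA^{U'}|_{\cH_{U'}}+\int_U^{U'}r\sE(u+r,r\omega)\,du .
\]
On each cone $\cH_u$ with $U\le u\le U'$, \eqref{flux} gives $\int_R^{T-U'}\|\rho\|_{L^2_\omega}dr\lesssim(\cE(U,T)/R)^{1/2}$. This proves the second estimate. For the first, take squared norms in $L^2([R,2R]\times\Sp)$. The two traces contribute $O(R^2\cE(U,T))$ by \eqref{hardy}. The integral involves a time interval of length $R+h$, so it contributes $O(h(R+h)\cE(U,T))$.
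\end{proof}

It follows that $\xi_{U,U'}=\lim_{r\to\infty}(\chi_{U'}-\chi_U)(r\,\cdot)$ exists in $L^2(\Sp)$, and that
\begin{equation}\label{phase}
\|\xi_{U,U'}-\xi^R\|^2_{L^2(\Sp)}\lesssim h^2R^{-1}\cE(U),\qquad\|\xi_{U,U'}\|_*^2\lesssim h\,\cE(U).
\end{equation}
The second bound is obtained by taking $R=h$.

\section{The existence of solutions}\label{S3}

\subsection{The analysis near null infinity}
We write $\langle\cdot,\cdot\rangle$ for the real inner product of $L^2(\R\times\Sp)$.

\begin{lemma}\label{Lkey}
Let $\eta$ be a smooth pair supported in $\{u_0\le u\le u_1\}$, and let $U\in[u_0,u_1]$. Let $U\le T_0\le T_1\le T_2$ and $T_1\ge2|u_1|+1$. For an energy solution put $M=\cE(u_0,T_2+u_1-u_0)$. Then
\[
|\langle Z^U_{T_2}-Z^U_{T_1},\eta\rangle|\le C\|\eta\|_{L^1_uL^\infty_\omega}\,\cE(u_0,T_2)^{\frac12}\big(\cE(U,T_2)-\cE(U,T_0)\big)^{\frac12}+C'(1+M)T_1^{-\frac12}.
\]
Here $C$ is absolute, and $C'$ depends only on $u_0,u_1,T_0$ and a bound for $\|\eta\|_{C^1}$.
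\end{lemma}

\begin{proof}
We may assume that the solution is smooth and in the gauge \eqref{gauge}. In the null frame, \eqref{MKG} gives (see \cite[Section 2.4]{DMWY})
\[
L(r\ab)=-\nabla_\omega\rho+{}^*\nabla_\omega\sigma+\Im(\psi\overline{\sD\phi}),\qquad D_LD_\Lb\psi=r^{-2}D_\omega^2\psi-i\rho\psi .
\]
We have $\partial_tZ^U_t=Lp$ and $A_L=A_r$. Integration by parts on $\Sp$ therefore yields
\begin{equation}\label{key1}
|\langle Z^U_{T_2}-Z^U_{T_1},\eta\rangle|\lesssim\int_{T_1}^{T_2}\!\!\int_{u_0}^{u_1}\!\!\int_{\Sp}\Big(\frac{|\tau|}r\big(|\nabla_\omega\eta|+|z||\eta|\big)+|A_r||p||\eta|\Big)d\omega\,du\,dt .
\end{equation}
In this region $r\ge t/2$. By \eqref{flux} and \eqref{transport}, both $\tau$ and $rA_r$ have $L^2(d\omega\,du\,dt)$ norm at most $C'M^{1/2}$ there. Split $z=z_0+z_1$, where
\[
z_0(r,\omega)=2\int_0^rq(U+s,s\omega)\mathbf 1_{T_0\le U+s\le T_2}\,ds .
\]
By \eqref{transport}, $z_1$ is an integral of $2q$ over pieces of $\cH_U$ of bounded length, plus an integral of $p+q$ over a time interval of length at most $u_1-u_0$. At each fixed time, $z_1$ and $p$ thus have $L^2(d\omega\,du)$ norm at most $C'M^{1/2}$. Since $\int_{T_1}^\infty t^{-2}dt=T_1^{-1}$, the Cauchy-Schwarz inequality bounds all terms in \eqref{key1}, except the one with $z_0$, by $C'(1+M)T_1^{-1/2}$.

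For the remaining term we apply the Cauchy-Schwarz inequality on each cone $\cH_u$. There $\|\tau\|^2\lesssim\cE(u_0,T_2)$, and Hardy's inequality gives $\|z_0/r\|^2_{L^2(dr\,d\omega)}\lesssim\cE(U,T_2)-\cE(U,T_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
In Lemma \ref{Lkey} take first $T_0$ and then $T_1$ large. This shows that $\langle Z^U_t,\eta\rangle$ converges. Since $\|Z^U_t\|^2_{L^2(\{u'>u\})}\le\cE(u)$, we obtain the weak limit and \eqref{Eineq}. If equality holds, the norms converge, so the convergence is strong.
\end{proof}

The proof also shows that a radiating solution satisfies
\begin{equation}\label{vanish}
\|q(t)\|_{L^2(\{r<t-u\})}+\|\tau(t)\|_{L^2(\{r<t-u\})}\to0\qquad\text{as }t\to\infty,\text{ for every }u .
\end{equation}
Writing $Z^U=(\cA,\Psi^U)$, we see that $\cA$ does not depend on $U$ and that $\Psi^{U'}=e^{i\xi_{U,U'}}\Psi^U$.

\subsection{Passing to the limit}

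\begin{proposition}\label{Pclosure}
Let $Z\in L^2_+$, let $(A_n,\phi_n)$ be smooth solutions, and let $T_n\to\infty$. Assume that
\[
Z^0_{n,T_n}\to Z\ \text{ in }L^2_+,\qquad\cE_n(u,T_n)\to\int_u^\infty\!\!\int_{\Sp}|Z|^2\ \text{ for every }u .
\]
Then, after gauge transformations, a subsequence converges in the sense of \eqref{approx} to a radiating solution with $Z^0=Z$.
\end{proposition}

\begin{proof}
Let $(A,\phi)$ be the limit given by Lemma \ref{Lcomp}. Along a further subsequence the constant phases converge, so that $Z^0_{n,t}\rightharpoonup Z^0_t$ for every $t$. By lower semicontinuity, $\cE(u)\le\int_u^\infty\int|Z|^2$.

\smallskip\noindent\textbf{Part 1:} The radiation field of the limit.
Fix a smooth $\eta=(\eta^1,\eta^2)$ with compact support in $\{u\ge u_0\}$, where $u_0\le0$. Fix also a large $U$ and a small $\delta>0$. By \eqref{forward}, $\cE_n(u_0,T_n+c)$ is bounded in $n$ for every $c$. Apply Lemma \ref{Lphase} to $\xi_n=\chi_{U,n}-\chi_{0,n}$, choosing the constant in $\chi_{U,n}$ so that $\xi_n^R$ has mean zero. If first $R$ and then $N$ are taken large, independently of $n$, the functions $\theta_n=\Pi_N\xi^R_n$ are bounded in $C^1(\Sp)$ and
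\[
\|\xi_n(r\,\cdot)-\theta_n\|_{L^2(\Sp)}\le\delta\qquad(R\le r\le T_n-u_0).
\]
Put $\eta_n=(\eta^1,e^{i\theta_n}\eta^2)$. For large $t\le T_n$ we then have
\[
|\langle Z^0_{n,t},\eta\rangle-\langle Z^U_{n,t},\eta_n\rangle|\le C_\eta\delta,
\]
where $C_\eta$ does not depend on $n,t,U,\delta$. Note that $|\eta_n|=|\eta|$. Lemma \ref{Lkey} for $\eta_n$, with $(T_0,T_1,T_2)=(U,t,T_n)$, now gives
\[
\limsup_{t\to\infty}\,\limsup_{n\to\infty}|\langle Z^0_{n,t}-Z^0_{n,T_n},\eta\rangle|\le C_\eta\big(\delta+\|Z\|_{L^2(\{u>U\})}\big).
\]
The right side is arbitrarily small. Hence $Z^0_t\rightharpoonup Z$ as $t\to\infty$, and consequently $\cE(u)=\int_u^\infty\int|Z|^2$.

\smallskip\noindent\textbf{Part 2:} Strong convergence.
Let $0\le w\in C_c^\infty(\R)$ and $\cE^w(t)=\int w(u)\cE(u,t)\,du$. The right side of \eqref{flux}, integrated against $w$, is weakly lower semicontinuous. So for $t_n\to t<T$,
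\[
\limsup_n\cE^w_n(t_n)-\cE^w(t)\le\limsup_n\cE_n^w(T)-\cE^w(T)\le\int w(u)\big(\cE(u)-\cE(u,T)\big)\,du .
\]
The last expression tends to $0$ as $T\to\infty$. Thus $(p_n,q_n,\tau_n)(t_n)$ converges strongly on every ball. By Hardy's inequality, $\phi_n(t_n)/r$ does not concentrate at the origin, so it converges strongly as well. Since the sequence $t_n\to t$ was arbitrary, this is \eqref{approx}.
\end{proof}

\subsection{The approximate solutions}

\begin{proposition}\label{Papprox}
Let $X=(B,\Phi)\in C_c^\infty(\R\times\Sp)$, with $B$ tangent to $\Sp$, and let $\delta>0$. For every sufficiently large $T$ there is a smooth solution with $q(T)=0$ and
\[
\|Z^0_T-\partial_uX\|_{L^2(\R\times\Sp)}+\|\tau(T)\|_{L^2}\le\delta .
\]
\end{proposition}

\begin{proof}
Let $X$ be supported in $\{|u|<U\}$, and let $T>2U$. For a real function $\theta(\omega)$ in the range of $\Pi_N$, prescribe at time $T$, with $u=T-r$,
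\begin{gather*}
A_r=0,\qquad(r\sA,\psi)=(B,e^{i\theta}\Phi),\qquad(r\sE,\partial_t\psi)=(\partial_uB,e^{i\theta}\partial_u\Phi),\\
r^2\rho=\int_u^\infty\big(\Im(\Phi\overline{\partial_u\Phi})-\dv_\omega\partial_uB\big)\,du' .
\end{gather*}
These data lie in $H^\infty$ and satisfy the constraint, so (EM) applies. At time $T$ we have
\[
q=0,\qquad p=(\partial_uB,e^{i\theta}\partial_u\Phi),\qquad|\tau|\le C(X,\|\theta\|_{C^1})\,r^{-1}\mathbf 1_{r>T-U}.
\]
Hence $\|\tau(T)\|\to0$ as $T\to\infty$, uniformly for $\theta$ in a bounded subset of the range of $\Pi_N$. For large $T$ the total energy is at most $\cE_1=\|\partial_uX\|^2_{L^2}+1$.

The solution vanishes in $\{u\ge U,\ t\le T\}$. We may therefore take $\chi_U=0$ for $r\le T-U$. For $|r-T|\le U$ this gives
\[
\chi_U(r\omega)=\int_{T-U}^r\int_T^{U+s}\rho(t,s\omega)\,dt\,ds,\qquad\|\chi_U(r\,\cdot)\|_{L^2(\Sp)}\lesssim U^{\frac32}\cE_1^{\frac12}T^{-1}.
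\]
Let $\xi=\chi_U-\chi_0$ and $R\ge U$, and choose the constant in $\chi_0$ so that $\xi^R$ has mean zero. Lemma \ref{Lphase} gives $\|\nabla_\omega\xi^R\|_{L^2}\le K:=C(R\cE_1)^{1/2}$, with $C$ absolute. For $T$ large, depending on $X,R,N$, the map $\theta\mapsto\Pi_N\xi^R$ thus sends the finite dimensional ball
\[
\{\theta=\Pi_N\theta:\ \|\nabla_\omega\theta\|_{L^2}\le K\}
\]
into itself. It is continuous by (EM). Let $\theta$ be a fixed point, given by Brouwer's theorem. For $|r-T|\le U$ we obtain
\[
\|\theta+\chi_0(r\,\cdot)\|_{L^2(\Sp)}\lesssim KN^{-1}+U(\cE_1/R)^{\frac12}+U^{\frac32}\cE_1^{\frac12}T^{-1}.
\]
Since $Z^0_T=(\partial_uB,e^{i(\theta+\chi_0)}\partial_u\Phi)$, it suffices to take $R$, $N$ and $T$ large, in this order.
\end{proof}

\subsection{The proof of Theorem \ref{T1}(2) and (3)}
For (2) we may assume $U=0$, by a translation in time. The derivatives $\partial_uX$ with $X\in C_c^\infty$ are dense in $L^2(\R\times\Sp)$. Choose $X_n$ with $\|\partial_uX_n-Z\mathbf 1_{u>-n}\|_{L^2}\le1/n$. Apply Proposition \ref{Papprox} with $\delta=1/n$ and $T_n\ge n$, and then Proposition \ref{Pclosure}. This proves (2).

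For (3), consider a radiating solution satisfying \eqref{AH}, and set
\begin{equation}\label{tail}
\fe(U)=\sum_{k\ge0}\big(2^kU\,\cE(2^kU)\big)^{\frac12},\qquad U>0 .
\end{equation}
This function is finite, depends only on $|Z^0|$, and tends to $0$ at infinity. By \eqref{phase}, $\|\xi_{U,U'}\|_*\lesssim\fe(U)$ for all $U'>U$. Hence $\xi_{0,U}$ has a limit $\xi_{0,\infty}$ in the norm $\|\cdot\|_*$, and $Z^\infty=(\cA,e^{i\xi_{0,\infty}}\Psi^0)$ exists.

Now let $Z=(\cA,\Psi)$ satisfy \eqref{AH}. By (2) there are radiating solutions $(A_n,\phi_n)$ with $Z_n^{2^n}=Z$. They all have the same $\cE(u)$ and $\fe(U)$. For fixed $U$ their phases $\xi^n_{0,U}$ are precompact for $\|\cdot\|_*$, by Lemma \ref{Lphase} and \eqref{phase}. Also $\|\xi^n_{U,2^n}\|_*\lesssim\fe(U)$ when $2^n>U$. After adjusting constants and passing to a subsequence, we therefore have
\[
\xi^n_{0,2^n}\to\xi\ \text{ in }L^2(\Sp),\qquad Z^0_n\to(\cA,e^{-i\xi}\Psi)\ \text{ in }L^2_+ .
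\]
Choose $T_n\to\infty$ fast enough, and approximate $(A_n,\phi_n)$ closely enough by a smooth solution. Then the hypotheses of Proposition \ref{Pclosure} hold, and the averages $(\chi_{U,n}-\chi_{0,n})^R$ with integers $1\le U\le R\le n$ change by at most $1/n$. We obtain a radiating solution with $Z^0=(\cA,e^{-i\xi}\Psi)$. The averages converge to those of the limit, by Section \ref{S:gauge}. So \eqref{phase} gives $\|\xi^n_{0,U}-\xi_{0,U}\|_*\to0$ for every integer $U\ge1$. Thus $\|\xi-\xi_{0,U}\|_*\lesssim\fe(U)$, which means that $Z^\infty=Z$.

It remains to identify the limit of $\psi=r\phi^0$. Fix $u$ and $U>\max(u,1)$. Integrating $|D_r\psi|=|q^2-p^2|$ from the axis at fixed time, where the superscript denotes the scalar component, gives
\begin{equation}\label{psibd}
\|\psi(t,(t-U)\,\cdot)\|_{L^2(\Sp)}\lesssim\fe(U).
\end{equation}
On the shell $t-U\le r\le t-u$ we have $D_r\psi\to-\Psi^0$ in $L^2$ by \eqref{vanish}, and $A^0_r\to0$ in $L^2$ by \eqref{transport}. Integrate $\partial_r\psi+iA^0_r\psi=D_r\psi$ across the shell. It follows that
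\[
\limsup_{t\to\infty}\Big\|\psi(t,(t-u)\,\cdot)+\int_u^U\Psi^0\,du'\Big\|_{L^2(\Sp)}\lesssim\fe(U).
\]
Letting $U\to\infty$ finishes the proof.\qed

\section{The failure of uniqueness}\label{S4}

\subsection{Toroidal solutions and the conformal transform}
Call $(A,\phi)$ \emph{toroidal} if $A_0=0$, $\phi$ is real, and
\[
\phi(t,Ox)=\phi(t,x),\qquad A(t,Ox)=(\det O)\,OA(t,x)
\]
for every orthogonal map $O$ fixing $(0,0,1)$. Then $A$ is tangent to the circles around the $x_3$-axis, so $A_r=\dv A=A\cdot\nabla\phi=0$. For such pairs \eqref{MKG} is equivalent to
\begin{equation}\label{cubic}
\Box A=\phi^2A,\qquad\Box\phi=|A|^2\phi .
\end{equation}
This system preserves the toroidal class and conserves $\int(|\partial A|^2+|\partial\phi|^2+|A|^2\phi^2)\,dx$. Since it is cubic, the classical argument of \cite{Jo} gives global well-posedness in $H^k\times H^{k-1}$ for all $k\ge1$, with finite speed of propagation. In this section all unknowns have the above symmetry. We allow complex scalars in the linear theory.

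In $\{u>0\}$ write $t=e^s\cosh\varrho$ and $r=e^s\sinh\varrho$, where $(\varrho,\omega)$ are polar coordinates on $\Hy$. Put $P=-\Delta_{\Hy}-1\ge0$. Then $\Box f=-e^{-3s}(\partial_s^2+P)(e^sf)$. We apply this to $\phi$ and to the Cartesian components of $A$. For $(\bA,\varphi)=e^s(A,\phi)$ the system becomes
\begin{equation}\label{hyp}
(\partial_s^2+P+\varphi^2)\bA=0,\qquad(\partial_s^2+P+|\bA|^2)\varphi=0 .
\end{equation}
Let $\Gamma$ denote the six Lorentz vector fields. They are the Killing fields of $\Hy$. They commute with $P$, and $|\Gamma f|\lesssim e^\varrho|\nabla f|$.

Let $P_\ell$ be the Legendre polynomial and $Y_\ell=\omega\times\nabla_\omega P_\ell(\omega_3)$. The components of $Y_\ell$ are spherical harmonics of degree $\ell$. For $h\in C^\infty(\R)$, the Funk-Hecke formula gives the free wave
\begin{equation}\label{free}
A[h,\ell]=\frac1{4\pi}\int_{\Sp}h(t-x\cdot\omega')Y_\ell(\omega')\,d\omega'=\frac{Y_\ell(\omega)}{2r}\int_u^vh(y)P_\ell\Big(\frac{t-y}r\Big)dy ,
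\end{equation}
which satisfies
\begin{equation}\label{freebd}
|\partial^jA[h,\ell]|\lesssim_{j,\ell}\frac1r\int_u^v|h^{(j)}(y)|\,dy .
\end{equation}
For $k\in\R$ let $h_k$ be $y^{-1+ik}$ times a fixed real smooth cutoff, equal to $0$ for $y\le\frac12$ and to $1$ for $y\ge1$. In $\{u\ge1\}$ we have $e^sA[h_k,\ell]=e^{iks}\ba_{k,\ell}$, where
\[
\ba_{k,\ell}=\frac1{4\pi}\int_{\Sp}(\cosh\varrho-\sinh\varrho\;\omega\cdot\omega')^{-1+ik}Y_\ell(\omega')\,d\omega'=\frac{f_{k,\ell}(\varrho)}{\sinh\varrho}Y_\ell(\omega),
\]
\[
f_{k,\ell}(\varrho)=\frac12\int_{-\varrho}^\varrho e^{iky}P_\ell\Big(\frac{\cosh\varrho-e^y}{\sinh\varrho}\Big)dy .
\]
Note that $|f_{k,\ell}|\le\varrho$ and $f_{0,1}=\varrho\coth\varrho-1$. The field $\ba_{k,\ell}$ is smooth on $\Hy$. Applying $\Gamma$ to it replaces $Y_\ell(\omega')$ in the integral by another smooth function of $\omega'$. Hence
\begin{equation}\label{abd}
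|\Gamma^j\ba_{k,\ell}|\lesssim_{j,k,\ell}\varrho/\sinh\varrho .
\end{equation}

Our background will be the free field $\bA_N=\ba+\mathbf m_N$, with
\[
\ba=\sqrt\mu\,\ba_{0,1}+\epsilon\,\Re(e^{2i\kappa s}\ba_{2\kappa,1}),\qquad\mathbf m_N=\big(\tanh\tfrac{\varrho_0}2\big)^{-N}\ba_{0,N}.
\]
Put $\Omega=\{\varrho<\varrho_0\}$, $\mathsf T=2\pi/\kappa$ and $\T=\R/\mathsf T\mathbb Z$. The field $\mathbf m_N$ is the mirror. As $N\to\infty$,
\begin{equation}\label{mirror}
\mathbf m_N\to0\ \text{ locally uniformly in }\Omega,\qquad|\mathbf m_N|\to\infty\ \text{ locally in measure outside }\overline\Omega .
\end{equation}
Indeed, the formulas of Neumann and Heine for the Legendre function $Q_N$ (see \cite{Hob}) give
\[
f_{0,N}(\varrho)=Q_N(\coth\varrho)=\int_0^\infty\Big(\frac{\sinh\varrho}{\cosh\varrho+\cosh y}\Big)^{N+1}dy .
\]
So $0\le f_{0,N}\le\varrho\tanh^N(\varrho/2)$ and $f_{0,N}^{1/N}\to\tanh(\varrho/2)$. Moreover $|Y_N|\le N$. With $\omega_3=\cos\vartheta$, Laplace's asymptotic formula gives
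\[
|Y_N|=\Big(\frac{2N}{\pi\sin\vartheta}\Big)^{\frac12}\Big(\big|\cos\big((N+\tfrac12)\vartheta+\tfrac\pi4\big)\big|+O(N^{-1})\Big)
\]
locally uniformly in $0<\vartheta<\pi$. Thus $|Y_N|\to\infty$ in measure, and \eqref{mirror} follows.

\subsection{Parametric resonance in a ball}

\begin{lemma}\label{Lball}
There are $\varrho_0,\mu,\kappa,\epsilon>0$ and a closed disc $\mathbb D\subset\{\Re\lambda>0\}$ such that the problem
\begin{equation}\label{Dir}
\big((\partial_s-\lambda)^2+P+|\ba|^2\big)w=f\ \text{ in }\T\times\Omega,\qquad w\in L^2(\T;H^1_0(\Omega)),
\end{equation}
has the following two properties. If $\lambda\in\partial\mathbb D$ and $f=0$, then $w=0$. For some $\lambda_0\in\mathbb D$ and some $f_0\in L^2(\T\times\Omega)$ there is no solution.
\end{lemma}

\begin{proof}
\noindent\textbf{Part 1:} The choice of $\varrho_0$, $\mu$ and $\kappa$.
For $\mu\in\R$ let $H_\mu=P+\mu|\ba_{0,1}|^2$ on $\Omega$, with Dirichlet conditions. Its lowest eigenvalue $\Lambda(\mu)$ is simple. Let $w_\mu$ be the positive normalized eigenfunction. For $\mu\ge0$ put
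\[
\kappa(\mu)=\Lambda(\mu)^{\frac12},\qquad g(\mu)=\int_\Omega\ba_{0,1}\cdot\ba_{2\kappa(\mu),1}\,w_\mu^2 .
\]
For $\mu=0$ we have $\kappa=\pi/\varrho_0$, and $w_0$ is a multiple of $\sin(\kappa\varrho)/\sinh\varrho$. So $g(0)$ is a positive multiple of
\[
\int_0^{\varrho_0}f_{0,1}f_{2\kappa,1}\frac{\sin^2(\kappa\varrho)}{\kappa^2\sinh^2\varrho}\,d\varrho .
\]
As $\varrho_0\to\infty$ this tends to $\int_0^\infty f_{0,1}^2\varrho^2\sinh^{-2}\varrho\,d\varrho>0$, by dominated convergence. Fix $\varrho_0$ with $g(0)\ne0$. Then $g(\mu)\ne0$ for small $\mu$.

The eigenvalues of $H_\mu$ form countably many real analytic branches on $\R$ \cite[Chapter VII, Theorem 3.9]{Ka}, and $\Lambda$ is one of them. No branch is identically $9\Lambda$, since $9\Lambda<\Lambda<0$ for very negative $\mu$. So $9\Lambda(\mu)$ is an eigenvalue for at most countably many $\mu$. We fix $\mu>0$ and $\kappa=\kappa(\mu)$ such that $g=g(\mu)\ne0$ and $(3\kappa)^2$ is not an eigenvalue of $H_\mu$.

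\smallskip\noindent\textbf{Part 2:} The limit $\epsilon\to0$.
Let $\nu_j^2$, $\nu_j>0$, be the eigenvalues of $H_\mu$. The operator $\mathcal L(\lambda)=(\partial_s-\lambda)^2+H_\mu$ is diagonal in the basis formed by $e^{in\kappa s}$ times the eigenfunctions. Its entries satisfy
\[
\big|(in\kappa-\lambda)^2+\nu_j^2\big|\ge\Re\lambda\,\big(\nu_j+|n\kappa-\Im\lambda|\big).
\]
Hence $\mathcal L(\lambda)^{-1}$ is compact on $L^2(\T\times\Omega)$ for $\Re\lambda>0$. The same bound shows that the entries of $\epsilon\mathcal L(\epsilon\zeta)^{-1}$ tend to $0$ as $|n|+j\to\infty$, uniformly for small $\epsilon$. Taking the limit of each entry, we get
\[
\epsilon\mathcal L(\epsilon\zeta)^{-1}\to-\zeta^{-1}G
\]
in operator norm, locally uniformly in $\Re\zeta>0$. Here $G$ is the compact diagonal operator with entries $(2in\kappa)^{-1}$ if $\nu_j=|n|\kappa$, and $0$ otherwise.

Write $|\ba|^2=\mu|\ba_{0,1}|^2+\epsilon V_\epsilon$. Then $V_\epsilon$ tends uniformly to $V_0=2\sqrt\mu\,\Re(e^{2i\kappa s}\ba_{0,1}\cdot\ba_{2\kappa,1})$. A solution of \eqref{Dir} with $\lambda=\epsilon\zeta$ satisfies
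\[
K_\epsilon(\zeta)w=\mathcal L(\epsilon\zeta)^{-1}f,\qquad K_\epsilon(\zeta):=I+\epsilon\mathcal L(\epsilon\zeta)^{-1}V_\epsilon\to I-\zeta^{-1}GV_0 .
\]
By Part 1, $G$ annihilates the modes with $n=\pm3$. Therefore
\[
GV_0(e^{-i\kappa s}w_\mu)=\frac{\sqrt\mu\,g}{2i\kappa}e^{i\kappa s}w_\mu,\qquad GV_0(e^{i\kappa s}w_\mu)=-\frac{\sqrt\mu\,\bar g}{2i\kappa}e^{-i\kappa s}w_\mu .
\]
So $\zeta_0=\sqrt\mu\,|g|/(2\kappa)>0$ is an eigenvalue of the compact operator $GV_0$. Take a closed disc $\mathbb D_0\subset\{\Re\zeta>0\}$ centered at $\zeta_0$ and containing no other eigenvalue. For small $\epsilon$, $K_\epsilon^{-1}$ exists and is uniformly bounded on $\partial\mathbb D_0$.

If $K_\epsilon$ were invertible on all of $\mathbb D_0$ for a sequence $\epsilon\to0$, the maximum principle would bound $K_\epsilon(\zeta_0)^{-1}$ uniformly. This is impossible, because $I-\zeta_0^{-1}GV_0$ has a kernel. Fix a small $\epsilon$ and $\zeta_1\in\mathbb D_0$ such that $K_\epsilon(\zeta_1)$ is not invertible. Its range is a proper closed subspace, while $\mathcal L(\epsilon\zeta_1)^{-1}$ has dense range. The lemma follows with $\mathbb D=\epsilon\mathbb D_0$ and $\lambda_0=\epsilon\zeta_1$.
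\end{proof}

\subsection{The linear instability}
Consider the linear equation
\begin{equation}\label{lin}
(\partial_s^2+P+|\bA_N|^2)\varphi=0\quad\text{on }\R\times\Hy .
\end{equation}
Let $M_N$ be the operator on the axisymmetric part of $H^1\times L^2$ which sends the data at $s=\mathsf T$ to the data at $s=0$.

\begin{proposition}\label{Pinst}
For all large $N$, the spectral radius of $M_N$ is greater than $1$.
\end{proposition}

\begin{proof}
Suppose that it is at most $1$ along a sequence $N\to\infty$. Let $\Re\lambda>0$ and $f\in L^2(\T\times\Hy)$. Duhamel's integral from $s=+\infty$ converges, and solves \eqref{lin} with right side $e^{-\lambda s}f$. The solution has the form $\varphi=e^{-\lambda s}w$ with $w$ periodic. We write $w=R_N(\lambda)f$ and
\[
\|w\|_N=\|w\|_{H^1(\T\times\Hy)}+\||\bA_N|w\|_{L^2(\T\times\Hy)}.
\]
The operator $R_N(\lambda)$ is bounded from $L^2$ to this norm and holomorphic in $\lambda$.

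Let $Q(s)^2=\|\partial_s\varphi\|^2+\|P^{1/2}\varphi\|^2+\||\bA_N|\varphi\|^2$, with norms in $L^2(\Hy)$. The mirror is static, so $\partial_s|\bA_N|^2=2\partial_s\ba\cdot\bA_N$. The energy identity gives
\[
|Q'(s)|\le\|e^{-\lambda s}f(s)\|+\||\partial_s\ba|\varphi(s)\| .
\]
We also have $Q(s+\mathsf T)=e^{-\mathsf T\Re\lambda}Q(s)$ and $\|\varphi(s)\|\le\int_s^\infty Q$. Integrating over one period and using \eqref{abd}, we obtain
\begin{equation}\label{apriori}
\|w\|_N\le C\big(\|f\|_{L^2}+\|e^{-\varrho/2}w\|_{L^2}\big),\qquad\lambda\in\mathbb D,
\end{equation}
with $C$ independent of $N$.

Suppose that $\lambda_N\to\lambda$ in $\mathbb D$, that $f_N\to f$ in $L^2$, and that $w_N=R_N(\lambda_N)f_N$ has $\|w_N\|_N$ bounded. Along a subsequence, $w_N\rightharpoonup w$ in $H^1$ and $e^{-\varrho/2}w_N\to e^{-\varrho/2}w$ in $L^2$. By \eqref{mirror} and Fatou's lemma, $w=0$ outside $\Omega$. By \eqref{mirror} again, $w$ solves \eqref{Dir}.

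This shows that $R_N$ is bounded on $\partial\mathbb D$ uniformly in $N$. Otherwise we could arrange $\lambda_N\in\partial\mathbb D$, $\|w_N\|_N=1$ and $f_N\to0$. Then $w=0$ by Lemma \ref{Lball}, which contradicts \eqref{apriori}. By the maximum principle, $\|R_N(\lambda_0)f_0\|_N$ is bounded, where $f_0$ is extended by zero. In the limit we get a solution of \eqref{Dir} for $(\lambda_0,f_0)$. This contradicts Lemma \ref{Lball}.
\end{proof}

Fix such an $N$. Write $M=M_N$ and $V=|\bA_N|^2$, and let $e^{\beta\mathsf T}$, $\beta>0$, be the spectral radius of $M$.

\subsection{The nonlinear solutions in the interior region}
Put
\[
X^k=\{f:\Gamma^{\le k}f\in L^2(\Hy)\},\qquad\cX^k=\{(f,f'):\Gamma^{\le k}(f,f')\in H^1\times L^2\}.
\]
The Sobolev inequality on hyperboloids \cite[Section 7.6]{Ho} gives $\|e^\varrho f\|_{L^\infty}\lesssim\|f\|_{X^2}$. In particular $X^k$ is an algebra for $k\ge4$. The propagator of $\partial_s^2+P$ commutes with $\Gamma$ and grows at most linearly on $\cX^k$. Let $M_0$ be its backward map over one period.

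By \eqref{abd}, $|\Gamma^jV|\lesssim\langle\varrho\rangle^2e^{-2\varrho}$. So multiplication by $V$, acting on $\{f:\Gamma^{\le k}f\in H^1\}$, is compact into $X^k$ and bounded into $X^{k+1}$. By Duhamel's formula, $M-M_0$ is compact on $\cX^k$ and bounded from $\cX^k$ to $\cX^{k+1}$. The spectrum of $M$ on $\cX^k$ outside the closed unit disc therefore consists of isolated eigenvalues. If $Mx=\zeta x$ with $|\zeta|>1$, then $x=(\zeta-M_0)^{-1}(M-M_0)x$, so $x$ lies in every $\cX^k$.

Hence $M$ has spectral radius $e^{\beta\mathsf T}$ on the axisymmetric part of every $\cX^k$, and an eigenvalue of that modulus. The propagator of \eqref{lin} from $s'$ to $s\le s'$ has norm at most $C_ke^{\frac54\beta(s'-s)}$ on $\cX^k$. Take the solution of \eqref{lin} given by a corresponding eigenvector, normalized to equal $1$ at some point $(s_*,y_*)$. Its real part $\varphi_0$ satisfies
\begin{equation}\label{mode}
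\|(\varphi_0,\partial_s\varphi_0)(s)\|_{\cX^k}\lesssim_ke^{-\beta s},\qquad\limsup_{s\to\infty}e^{\beta s}|\varphi_0(s,y_*)|>0 .
\end{equation}

For $0\le c\le1$ we look for a solution of \eqref{hyp} of the form $\bA=\bA_N+\bb$, $\varphi=c\varphi_0+\varphi_1$. The equations are
\[
(\partial_s^2+P)\bb=-\varphi^2(\bA_N+\bb),\qquad(\partial_s^2+P+V)\varphi_1=-(2\bA_N\cdot\bb+|\bb|^2)\varphi .
\]
Fix $k\ge4$, and consider the toroidal pairs $(\bb,\varphi_1)$ whose data have $\cX^k$ norm at most $e^{-\frac32\beta s}$ for $s\ge s_k$. On this set the right sides are $O(e^{-2\beta s})$ in $X^k$, with Lipschitz constant $O(e^{-\beta s})$. Since $\frac54<\frac32<2$, Duhamel's integral from $s=+\infty$ is a contraction if $s_k$ is large. By uniqueness, the fixed points for different $k$ agree where both are defined. Higher $s$-derivatives are estimated from the equations.

We return to Minkowski space and put $W=e^{-s}(\bb,\varphi)$ and $\gamma=\min(\beta,1)/2$. We have $\partial_s=S:=x^\mu\partial_\mu$, $e^{s+\varrho}=v$ and $e^{2s}=uv$. For every $j$ it follows that
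\[
|(S,\Gamma)^{\le j}W|\lesssim_jv^{-1-\gamma}\qquad\text{for }u\ge1\text{ and }t\ge t_j .
\]
Now $vL=S+\omega^i(t\partial_i+x_i\partial_t)$ and $u^j|\partial^jf|\lesssim|(S,\Gamma)^{\le j}f|$. Hence, for $t$ large depending on $j$,
\begin{equation}\label{Wbd}
|\partial^jW|\lesssim u^{-j}v^{-1-\gamma}\quad(u\ge1),\qquad|\partial^jL(rW)|\lesssim v^{-1-\gamma}\quad(1\le u\le2).
\end{equation}

\subsection{The proof of Theorem \ref{T2}}
Let $c_N=(\tanh\frac{\varrho_0}2)^{-N}$ and
\[
\bar A=\sqrt\mu\,A[h_0,1]+c_NA[h_0,N]+\epsilon\,\Re A[h_{2\kappa},1].
\]
This is a smooth toroidal free wave on $\R^{1+3}$, equal to $e^{-s}\bA_N$ in $\{u\ge1\}$. Put
\[
\cA=-\tfrac12h_0(u)\big(\sqrt\mu\,Y_1+c_NY_N\big)-\tfrac\epsilon2\Re h_{2\kappa}(u)\,Y_1,
\]
which has the form stated in the theorem. Fix $u_0$ and consider $\{u\ge u_0\}$ for large $t$. Differentiating the second formula in \eqref{free}, we see that $(\bar A,0)$ satisfies
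\[
|p-(\cA,0)|+|q|+|\tau|\lesssim t^{-1}\log t\qquad\text{for }r\ge t/2 .
\]
By \eqref{freebd}, the same bound holds for $r\le t/2$. So $(\bar A,0)$ is radiating, with radiation field $(\cA,0)$.

Write \eqref{cubic} as $\Box\mathbf U=\mathcal N(\mathbf U)$. Let $\zeta(u)$ be smooth, with $\zeta=0$ for $u\le1$ and $\zeta=1$ for $u\ge2$. Set $\mathbf U_0=(\bar A,0)+\zeta W$ for large $t$. The error $\mathcal R=\Box\mathbf U_0-\mathcal N(\mathbf U_0)$ is supported in $\{1\le u\le2\}$. It is the sum of $-2\zeta'r^{-1}L(rW)$ and of cubic terms. By \eqref{freebd} and \eqref{Wbd},
\[
|\partial^j\mathbf U_0|\lesssim v^{-1}\log v,\qquad|\partial^j\mathcal R|\lesssim v^{-2-\gamma}\qquad(u_0\le u\le2).
\]

We remove the error by the advanced solution operator
\[
\Box^{-1}f(t,x)=-\frac1{4\pi}\int_{\R^3}f(t+|y|,x+y)\frac{dy}{|y|}.
\]
It commutes with derivatives. It acts on functions defined in $\{u\ge u_0,\ t\ge T\}$, and preserves the property of vanishing for $u\ge2$. If such an $f$ satisfies $|f|\le v^{-2-\gamma}$, comparison with the radial solution gives
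\[
r|\Box^{-1}f|\lesssim\int_u^2\!\int_v^\infty(v')^{-1-\gamma}dv'\,du'\lesssim_{u_0}v^{-\gamma}.
\]
Consider toroidal $C^j$ functions $\mathbf V$ on this region which vanish for $u\ge2$, with the norm $\sup v^{1+\gamma}|\partial^{\le j}\mathbf V|$. The map
\[
\mathbf V\mapsto\Box^{-1}\big(\mathcal N(\mathbf U_0+\mathbf V)-\mathcal N(\mathbf U_0)-\mathcal R\big)
\]
has Lipschitz constant $O(T^{-1}\log^2T)$ on any fixed ball. It therefore has a fixed point for $T=T(u_0,j)$ large, and any two such fixed points agree at late times on their common domain. We extend $\mathbf U_0+\mathbf V$ to the whole cone $\{u>u_0\}$ by solving \eqref{cubic} backwards. By uniqueness for the Cauchy problem, the solutions for different $u_0$ and $j$ agree. They define a smooth toroidal solution $(A_c,\phi_c)$ on $\R^{1+3}$. For $c=0$ it is $(\bar A,0)$.

In each cone $\{u\ge u_0\}$ and for large $t$, the difference $(A_c-\bar A,\phi_c)$ is $O(v^{-1-\gamma})$. Its first derivatives are $O(\langle u\rangle^{-1}v^{-1-\gamma})$, and $A_c\phi_c=O(v^{-2})$. Hence $p,q,\tau$ differ from those of $(\bar A,0)$ by terms which tend to $0$ both uniformly and in $L^2(\{r<t-u_0\})$. All $\chi_U$ are constant, because $A_r=0$. So $(A_c,\phi_c)$ is radiating with $Z^U=(\cA,0)$, and the pointwise limits hold.

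Finally, along the ray through $y_*$ we have
\[
\limsup_{s\to\infty}e^{(1+\beta)s}|\phi_c|=c\,\limsup_{s\to\infty}e^{\beta s}|\varphi_0(s,y_*)|.
\]
The left side is gauge invariant, and by \eqref{mode} it determines $c$.\qed

\section{The uniqueness above the critical rate}\label{S5}
In this section we prove Theorem \ref{T3}. We work in the open cone $\{u>0\}$.

We first note that for a radiating solution and every $u_0$,
\begin{equation}\label{phir}
\|\phi(t)/r\|_{L^2(\{r<t-u_0\},dx)}\to0\qquad\text{as }t\to\infty .
\end{equation}
Indeed, the ball $\{r<t-U\}$ contributes $O(\cE(U)^{1/2})$, which is small for large $U$. In the remaining shell we use $\|\psi\|^2_{L^2(\Sp)}\lesssim r\cE(u_0)$. So \eqref{decay} gives $|Z^0|\lesssim m(u)$. As $m$ is nonincreasing and integrable, \eqref{AH} follows. The second solution $(A',\phi')$ has the same $|Z^0|$, and hence the same function $\fe$ in \eqref{tail}.

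\subsection{The gauge attached to timelike infinity}
For a $2$-form $f$ and a complex $1$-form $W$, put
\[
G_0=|\alpha[f]|+|\rho[f]|+|\sigma[f]|+|W_L|+|\slashed W|,\qquad G=G_0+\frac uv\big(|f|+|W|\big),
\]
\[
I(u)=\int_u^\infty\|G\|_{L^2(\cH_y)}\frac{dy}{\sqrt y},\qquad
\cD(u)=\operatorname*{ess\,sup}_{y\ge u}\|G_0\|^2_{L^2(\cH_y)}+\sup_t\int_{r<t-u}\big(|f|^2+|W|^2\big)dx .
\]
We have $\int_u^{2u}\|G\|^2_{L^2(\cH_y)}dy\lesssim\cD(u)\big(u+\int_u^\infty u^2t^{-2}dt\big)$. Therefore
\begin{equation}\label{Istep}
I(u)-I(u+h)\lesssim\big(h\,\cD(u)\big)^{\frac12},\qquad0<h\le u .
\end{equation}
For a spacetime point $x$ define
\begin{equation}\label{bw}
b_\mu(x)=-\int_1^\infty\lambda\,x^\nu f_{\nu\mu}(\lambda x)\,d\lambda,\qquad w(x)=-\int_1^\infty x^\nu W_\nu(\lambda x)\,d\lambda .
\end{equation}
Since $x^\nu\partial_\nu=\frac12(vL+u\Lb)$, we have
\[
\mathcal B:=\frac{|b|}v+\frac{|b_L|}u+\frac{|w|}v\lesssim\int_1^\infty\lambda\,G(\lambda x)\,d\lambda .
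\]
Minkowski's inequality and scaling give
\begin{equation}\label{Bbd}
\|\mathcal B\|_{L^2(\cH_u)}\lesssim u^{-\frac12}I(u).
\end{equation}

First take $(f,W)=(F,D\phi)$ for either of the two solutions. Then $\cD(u)\lesssim\cE(u)$, by \eqref{flux} and \eqref{hardy}. So $I(u)\lesssim\fe(u)$ by \eqref{Istep}. Denote the resulting form $b$ by $A^S$. For compact $K\subset\{u>0\}$ we have
\[
\|\lambda^2F(\lambda\,\cdot)\|^2_{L^2(K)}\lesssim_K\lambda\,\cE(c_K\lambda)\to0\qquad\text{as }\lambda\to\infty,
\]
and $\phi(\lambda\,\cdot)\to0$ in $L^2(K)$. By the Poincar\'e homotopy formula, $dA^S=F$. Hence $A^S=A-d\chi_S$ with $\chi_S\in H^1_\loc(\{u>0\})$. Put $\phi^S=e^{i\chi_S}\phi$. Since $x^\mu A^S_\mu=0$, the function $\phi^S$ is given by the second formula in \eqref{bw}, with $W=e^{i\chi_S}D\phi$.

\begin{lemma}\label{LS}
In the gauge $(A^S,\phi^S)$, the function $p(t,(t-u)\omega)\mathbf 1_{u<t}$ converges in $L^2(\{u>1\})$ to $Z^\infty$, up to a constant phase.
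\end{lemma}

\begin{proof}
Let $U\ge1$ and $\theta_U=\chi_S-\chi_U$, so that $d\theta_U=A^U-A^S$. We estimate $A^S$ by \eqref{Bbd}. We estimate $A^U$ by \eqref{hardy}, integrating $\partial_tA^U=E$ from $\cH_U$. This gives
\[
\|v^{-1}d\theta_U\|_{L^2(\cH_u)}+U^{-1}\|L\theta_U\|_{L^2(\cH_u)}\lesssim U^{-\frac12}\fe(U)\qquad\text{for a.e. }u\in[U,2U].
\]
The left side is also bounded for $u$ in any compact subset of $(0,\infty)$.

The bound on $L\theta_U$ shows that $\theta_U$ has a limit $\theta_U^\infty$ in $L^2(\Sp)$ as $r\to\infty$ along $\cH_u$, locally uniformly in $u$. This limit does not depend on $u$, because $\partial_t\theta_U\in L^2(du\,dr\,d\omega)$ for $r\ge1$ and $u$ in a compact set. For almost every $u\in[U,2U]$ there is $r\in[U,2U]$ with $\|\nabla_\omega\theta_U\|_{L^2(\Sp)}\lesssim\fe(U)$. On the same cone $\int_U^\infty\|L\theta_U\|_{L^2(\Sp)}dr\lesssim\fe(U)$. Hence $\|\theta_U^\infty\|_*\lesssim\fe(U)$.

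The limit of $\chi_S-\chi_0$ at null infinity is $\theta^\infty_U+\xi_{0,U}$ for every $U$. Letting $U\to\infty$, we see that it equals $\xi_{0,\infty}$ up to a constant. The lemma follows from the strong convergence of $Z^0_t$.
\end{proof}

\subsection{The relative energy}
Put both solutions in this gauge and drop the superscript $S$. Choose the constant phases so that the two limits in Lemma \ref{LS} agree. Write $\Pi_\mu=D_\mu\phi$ and
\[
f=F'-F,\qquad W=D'\phi'-D\phi .
\]
By linearity, \eqref{bw} gives $b=A'-A$ and $w=\phi'-\phi$. From now on $G$, $I$, $\cD$ and $\mathcal B$ refer to these differences. We still have $I(u)\lesssim\fe(u)$. By Lemma \ref{LS}, \eqref{vanish} and \eqref{phir},
\begin{equation}\label{relzero}
\int_{r<t-1}\big(|f|^2+|W|^2\big)\,dx\to0\qquad\text{as }t\to\infty .
\end{equation}

Subtracting the equations, we find $df=0$ and
\begin{align*}
\partial_tf_{0j}-\partial_if_{ij}&=\Im(\phi'\overline{W_j})+\Im(w\overline{\Pi_j}),\\
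D'_0W_0-D'_jW_j&=ib^\mu\Pi_\mu,\\
D'_0W_j-D'_jW_0&=if_{0j}\phi'+iE_jw-i(b_0\Pi_j-b_j\Pi_0).
\end{align*}
Multiply by $f_{0j}$, $\overline{W_0}$ and $\overline{W_j}$, and take real parts. The terms containing $\phi'$ cancel. The divergence of the usual energy current of $(f,W)$ is thus
\[
\mathcal Q=\Re\big(ib^\mu\Pi_\mu\overline{W_0}\big)-\Re\big(i(b_0\Pi_j-b_j\Pi_0)\overline{W_j}\big)+\Re\big(iE_jw\overline{W_j}\big)+f_{0j}\Im(w\overline{\Pi_j}).
\]

This identity holds in distributions at our regularity. Each solution conserves its own energy current, by \eqref{approx}, so only the cross term needs justification. Both $(F,D\phi)$ and $(F',D'\phi')$ solve the same symmetric hyperbolic system with constant coefficients. The first is locally bounded, with right side in $L^2_\loc$. The second is in $L^2_\loc$, with right side in $L^1_\loc$. The product rule then follows by mollification.

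The expressions $b^\mu\Pi_\mu$ and $b_0\Pi_r-b_r\Pi_0$ contain $\Pi_\Lb$ only multiplied by $b_L$. By \eqref{decay}, both are $O(m(u)\frac uv\mathcal B)$ in $\{u\ge1\}$. The same is true of $\rho w$ and $w\slashed\Pi$. Each remaining term of $\mathcal Q$ is $O(m(u)\mathcal B)$ times $|\slashed W|$ or $|\rho[f]|$. So $|\mathcal Q|\lesssim m(u)\mathcal BG$. The flux of the energy current through $\cH_y$ is comparable to $\|G_0\|^2_{L^2(\cH_y)}$. Using \eqref{relzero} and \eqref{Bbd}, we obtain
\begin{equation}\label{Dbd}
\cD(u)\lesssim\int_u^\infty m(y)\,I(y)\,\big(-I'(y)\big)\,dy,\qquad u\ge1 .
\end{equation}

\subsection{The proof of Theorem \ref{T3}}
Put $I_k=I(2^k)$, $d_k=I_k-I_{k+1}$ and $m_k=2^km(2^k)$. Then $\sum m_k<\infty$ and $I_k=\sum_{l\ge k}d_l$. By \eqref{Istep} and \eqref{Dbd},
\[
d_k\lesssim\sum_{l\ge k}2^{\frac{k-l}2}(m_ld_lI_l)^{\frac12}.
\]
Summing and applying the Cauchy-Schwarz inequality, we get
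\[
I_k\lesssim\sum_{l\ge k}(m_ld_lI_l)^{\frac12}\le I_k\Big(\sum_{l\ge k}m_l\Big)^{\frac12}.
\]
Hence $I_k=0$ for large $k$. Next suppose that $I(u+h)=0$, where $u\ge1\ge h$. The same two estimates give $I(u)\lesssim(h\,m(1))^{1/2}I(u)$. So $I(u)=0$ if $h$ is smaller than a fixed constant. After finitely many steps we reach $I(1)=0$.

By \eqref{Bbd}, the two solutions are gauge equivalent in $\{u>1\}$. The hypotheses are invariant under time translations, so the same holds in every cone $\{u>u_0\}$. In particular $F'=F$ on $\R^{1+3}$. In the original temporal gauges we therefore have $A'=A-d\chi$ with $\chi\in H^1_\loc(\R^3)$. On each cone, $\phi'$ is a constant unimodular multiple of $e^{i\chi}\phi$. The constant is the same for all cones on which $\phi$ does not vanish identically. This completes the proof.\qed

\section{Appendix}\label{S6}

\subsection{Proof of Lemma \ref{Lcomp}}
\noindent\textbf{Part 1:} Convergence.
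Put $A_n(0)$ in the radial gauge $A_r=0$. By Hardy's inequality it is then bounded in $L^2_\loc$. Subtract $\nabla(K*\dv A_n(0))$, where $K$ is a compactly supported parametrix for $\Delta$. Now $A_n(0)$ and its divergence and curl are bounded in $L^2_\loc$, so $A_n(0)$ is bounded in $H^1_\loc$.

The following bounds are uniform in $n$ and locally uniform in $t$. The fields $\partial_tA_n$, $\curl A_n$ and $\partial_t\phi_n$ are bounded in $L^2_\loc$, and $\phi_n$ is bounded in $L^6_\loc$. The Gauss law $\partial_t\dv A_n=\Im(\phi_n\overline{\partial_t\phi_n})$ bounds $\dv A_n$ in $L^{3/2}_\loc$. Thus $A_n$ is bounded in $W^{1,3/2}_\loc\subset L^3_\loc$, and $\nabla\phi_n=D\phi_n-iA_n\phi_n$ is bounded in $L^2_\loc$.

The theorems of Rellich and Arzel\`a-Ascoli give a subsequence converging in $C_tL^2_\loc$. By the equations, $E_n$ and $\partial_t\phi_n$ are equicontinuous in $t$ with values in distributions. The stated weak convergence follows. The limit solves \eqref{MKG} in distributions, since every nonlinear term is the product of a strongly and a weakly convergent factor.

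\smallskip\noindent\textbf{Part 2:} The energy equality.
Fix $R$, and let $\zeta(r)$ be a smooth cutoff, equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$. Replace the data at $t=0$ by
\[
\tilde A_n=\zeta A_n,\qquad(\tilde\phi_n,\partial_t\tilde\phi_n)=\zeta(\phi_n,\partial_t\phi_n),\qquad
\tilde E_n=\zeta^2E_n-\frac\omega{r^2}\int_0^r(\zeta^2)'(s)\,\rho_n(0,s\omega)\,s^2ds .
\]
These data lie in $H^\infty$ and satisfy the Gauss law. Moreover $(\tilde A_n,\tilde\phi_n)$ is bounded in $H^1$, and $(\tilde E_n,\partial_t\tilde\phi_n)$ is bounded in $L^2$. The solutions given by (EM) agree with $(A_n,\phi_n)$ in $\{|t|+r<R\}$. By Part 1 we may assume that they converge.

Pass to the Coulomb gauge by $\gamma_n=\Delta^{-1}\dv\tilde A_n$. Both $\gamma_n$ and $\partial_t\gamma_n$ are bounded in $\dot H^1\subset L^6$, locally uniformly in $t$. So we may assume that $\gamma_n$ converges in $C_tL^2_\loc$, and weakly in $H^1_\loc(\R^{1+3})$. Since $\nabla\gamma_n(0)$ is bounded in $H^1$, the Coulomb data are bounded in $H^1\times L^2$. By (KM), the Coulomb solutions are bounded in $C_tH^1\cap C^1_tL^2$, and $\Box(A_j,\phi)$ is bounded in $L^1_tL^2_x$, on bounded time intervals.

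Their limit solves \eqref{MKG} in the Coulomb gauge. For this limit, $\Box(A_j,\phi)$ is an $L^2_x$-valued measure in $t$ of locally finite variation. By the equations it is also a locally integrable function on $\R^{1+3}$. Hence it lies in $L^1_{t,\loc}L^2_x$. By the uniqueness in (KM), the limit is the solution described there. It is thus a strong limit of smooth solutions, and satisfies \eqref{flux} for almost every $u$.

In $\{|t|+r<R\}$ this solution is gauge equivalent to $(A,\phi)$. The identity \eqref{flux} is gauge invariant and $R$ is arbitrary, so the lemma follows.\qed

\end{document}
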